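\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\ff}{\mathfrak f}
\newcommand{\af}{\mathfrak a}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
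\newcommand{\fix}{\operatorname{fix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Intersections of Weber correspondences]{On the Intersection of Weber Modular Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 14G40}

\begin{abstract}
Li and Yang proved the formula conjectured by Yui and Zagier for the resultant of two Weber class polynomials. We extend it from the diagonal to every Weber modular correspondence of degree prime to the level. As a consequence, we decide when three Weber modular polynomials generate an ideal of finite index in $\Z[X^{\pm1},Y^{\pm1}]$, and we determine the exponent of every prime in this index, including $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

Weber \cite{We} discovered that the modular function
\[
\ff(\tau)=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})
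\]
can replace $j$ in much of the theory of complex multiplication. Both its class polynomials and its modular polynomials are far smaller than those of $j$. Yui and Zagier \cite{YZ} studied the class polynomials. Let $d<0$ be a fundamental discriminant with
\begin{equation}\label{eq:d}
d\equiv1\bmod 8,\qquad 3\nmid d.
\end{equation}
Their class invariants $f(\af)$, for $[\af]\in\Cl(d)$, are the conjugates over $\Q(\sqrt d)$ of the algebraic integer
\[
f(\OO_d)=(-1)^{(d-1)/8}\sqrt2/\ff(\sqrt d),
\]
which generates the Hilbert class field \cite{YZ,Gee}.

Let $d_1,d_2$ be coprime. For a prime $\ell$ with $(\frac{d_1d_2}{\ell})\ne-1$, let $\epsilon(\ell)$ be a non-zero one of the symbols $(\frac{d_j}{\ell})$. For a product $m$ of such primes, put $\gamma_\ell(m)=1$ if $\ell\nmid m$, and otherwise
\[
\gamma_\ell(m)=\begin{cases}
\ord_\ell(m)+1,&\epsilon(\ell)=1,\\
1,&\epsilon(\ell)=-1,\ \ord_\ell(m)\text{ even},\\
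\frac12(\ord_\ell(m)+1),&\epsilon(\ell)=-1,\ \ord_\ell(m)\text{ odd}.
\end{cases}
\]
Set $\mathfrak F(m)=p^{\prod_\ell\gamma_\ell(m)}$ if exactly one prime $p$ is of the third kind, and $\mathfrak F(m)=1$ otherwise. Gross and Zagier \cite{GZ} expressed the norm of a difference of singular moduli through these prime powers. The version for $\ff$ was conjectured in \cite{YZ} and proved by Li and Yang with Borcherds products.

\begin{theorem}[Li--Yang \cite{LY}]\label{thm:LY}
Let $d_1,d_2$ be coprime fundamental discriminants satisfying \eqref{eq:d}, and let $s\mid24$. Put $\kappa=\frac12$ if $3\mid s$ and $d_1\equiv d_2\equiv2\bmod3$, and $\kappa=1$ otherwise. Then
\[
f_s(d_1,d_2):=\prod_{[\af_j]\in\Cl(d_j)}\bigl|f(\af_1)^{24/s}-f(\af_2)^{24/s}\bigr|
=\prod_{\substack{a,m>0,\ r\mid s\\ a^2+16mr^2=d_1d_2\\ m\equiv19(d_1+d_2-1)\bmod s/r}}\mathfrak F(m)^{\kappa}.
\]
\end{theorem}

Li, Yang and Ye \cite{LYY} later treated two discriminants belonging to the same field, and Tsai and Ye \cite{TY} reproved the case $s=1$ by intersection theory.

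Theorem \ref{thm:LY} computes the intersection of two CM divisors on a line, which we may view as the modular correspondence of degree $1$. For $j$, Gross and Keating \cite{GK} passed to correspondences of any degree and computed the order of $\Z[j,j']$ modulo three modular polynomials. Our goal is the corresponding extension of Theorem \ref{thm:LY}.

Fix $s\mid24$, write $s_\ell$ for its $\ell$-part, and put $w=\ff^{24/s}$. For $N$ prime to $2s$, the Weber modular polynomial $\Phi_N\in\Z[X,Y]$ is given by
\begin{equation}\label{eq:Phi}
\Phi_N(w(\tau),Y)=\prod_{ad=N}\ \prod_{b\bmod d}\Bigl(Y-w\Bigl(\frac{a\tau+2sb}{d}\Bigr)\Bigr);
\end{equation}
see \cite{We,CK}. Thus $\Phi_1=Y-X$, and for $s=24$ we have $\Phi_5=X^6+Y^6-X^5Y^5+4XY$. For $N_0,N_1,N_2$ prime to $2s$, we study the ring
\[
A=\Z[X^{\pm1},Y^{\pm1}]/(\Phi_{N_0},\Phi_{N_1},\Phi_{N_2}).
\]
The variables are inverted because every $\Phi_N$ vanishes at the cusp $(0,0)$.

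Let $\TT$ be the finite set of positive semi-definite symmetric integer matrices $T$ with diagonal $(N_0,N_1,N_2)$. We identify $T$ with the quadratic form $z\mapsto zTz^t$. For a non-degenerate ternary form $T$ on a $\Z_\ell$-lattice, let $\gamma_\ell(T)$ be the explicit local factor of Gross and Keating, recalled in Section \ref{sec:GK}. It is $0$ if $T$ is not integral. Put
\[
\gamma_3^*=\gamma_3,\qquad \gamma_2^*=\max(2\gamma_2-2,\,0).
\]

The congruence in Theorem \ref{thm:LY} is replaced by the following weights. For $\ell\in\{2,3\}$ and integers $n,b$, put $e=\gcd(s_\ell,n-1)$ and $\delta=b^2-n$. Define a function $\omega$ on the powers of $\ell$ by the first row that applies:
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
&\text{condition}&\text{non-zero values}\\ \hline
\text{(a)}&e^2\mid\delta&\omega(e)=e\\
\text{(b)}&\ell=2,\ \delta\equiv e^2/4\bmod e^2&\omega(e/2)=e,\ \omega(e)=-e\\
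\text{(c)}&\ell=2,\ e\ge4,\ \delta\equiv e^2/2\bmod e^2&\omega(e/2)=e\\
\text{(d)}&e=8,\ \delta\equiv8\bmod32&\omega(2)=8\\
\text{(e)}&e\mid b&\omega(1)=e
\end{array}
\end{equation}
If no row applies, then $\omega=0$. For $T\in\TT$, let $\omega_\ell^{ij}$ be the function attached to $(n,b)=(N_iN_j,T_{ij})$. Call $T$ \emph{admissible} if $\omega_\ell^{ij}\ne0$ for $\ell=2,3$ and all $i<j$.

For each of $\ell=2,3$, fix an ordering $(i,j,k)$ of $(0,1,2)$ that makes $\gcd(s_\ell,N_i-N_j)$ as large as possible, and set
\begin{equation}\label{eq:nu}
\nu_\ell(T)=\frac1{s_\ell}\sum_{r,r'}\omega_\ell^{ij}(r)\,\omega_\ell^{ik}(r')\,\gamma_\ell^*(T[r,r']).
\end{equation}
Here $T[r,r']$ is the form $T$ on the $\Z_\ell$-lattice with basis
\[
\mathbf e_i,\qquad(\mathbf e_j-c\,\mathbf e_i)/r,\qquad(\mathbf e_k-c'\mathbf e_i)/r',
\]
where $c,c'\in\Z_\ell$ make the form integral on the span of $\mathbf e_i$ with each of the other two vectors. Such $c,c'$ exist whenever the weights are non-zero, and the lattice does not depend on them. The sum \eqref{eq:nu} has at most four terms.

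\begin{theorem}\label{thm:main}
Let $s\mid24$, and let $N_0,N_1,N_2$ be positive integers prime to $2s$.
\begin{enumerate}
\item The ring $A$ is finite if and only if no singular matrix in $\TT$ is admissible.
\item If $A$ is finite, then $|A|$ is odd, and for every odd prime $p$,
\[
\ord_p|A|=\frac12\sum_T\nu_2(T)\,\nu_3(T)\prod_{\ell>3}\gamma_\ell(T).
\]
The sum is over the definite $T\in\TT$ that are anisotropic at $p$ and at no other finite prime. In particular, every prime factor of $|A|$ is at most $N_0N_1N_2$.
\end{enumerate}
\end{theorem}

For example, for $s=24$ and the degrees $5,7,13$, we get
\begin{equation}\label{eq:example}
|A|=(3^2\cdot5^3\cdot7^2\cdot13^2\cdot17^2\cdot37\cdot53\cdot67\cdot223)^8.
\end{equation}
The corresponding ring for $j$ is infinite, since $5x^2+xy+7y^2$ represents all three degrees. So Theorem \ref{thm:main} also covers triples that are excluded in \cite{GK}.

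Theorem \ref{thm:main} is obtained by adding up finer identities, which do not require $A$ to be finite and which contain the theorem of Li and Yang.

\begin{theorem}[Theorem \ref{thm:CM} and Section \ref{sec:YZ}]\label{thm:fine}
For every $N_0$ prime to $2s$, the intersection number of two CM divisors without common component on the Weber correspondence of degree $N_0$ is given by \eqref{eq:CM}, a sum over the $T\in\TT$ with prescribed entries $T_{01},T_{02}$. For every $s\mid24$, Theorem \ref{thm:LY} is a special case with $N_0=1$.
\end{theorem}

We take the deformation lengths and the mass formula of level one from \cite{GK}. The rest of the proof has three parts.
\begin{enumerate}
\item We count the Weber level structures fixed by two endomorphisms. This reduces to the case of one endomorphism, although at $2$ the reduction holds only after averaging over the Atkin--Lehner involution.
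\item In characteristic $3$ the Weber curve is inseparable over the $j$-line when $3\mid s$. But two of the $N_i$ agree modulo $3$. The intersection of those two correspondences comes from level $s/3$, so the projection formula applies.
\item In characteristic $2$ we lift every point to characteristic $0$, compatibly with all the correspondences at once.
\end{enumerate}

\begin{remark}
He and Zhu \cite{HZ} extended the formula of Gross and Keating to $X_0(N)\times X_0(N)$ for odd square-free $N$. Murakami \cite{Mu} computed complex intersections of two correspondences on curves $X_0(M)$ of genus zero. The level structure of $\ff$ at $3$ is that of the normalizer of a non-split Cartan subgroup. Intersections of Heegner points on such curves, also in the bad fibre, were found by Love, Studnia and Vonk \cite{LSV}.
\end{remark}

\begin{remark}
We do not treat degrees that share a factor with $2s$. Supersingular curves in characteristic $2$ have $X=0$, so they enter neither Theorem \ref{thm:LY} nor Theorem \ref{thm:main}.
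\end{remark}

Section \ref{sec:prelim} describes Weber structures and recalls the results of Gross and Keating. Section \ref{sec:fix} contains the local counts. We intersect CM divisors in Section \ref{sec:CM}, prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and specialize to Theorem \ref{thm:LY} in Section \ref{sec:YZ}. The appendix works out \eqref{eq:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weber functions}
Put $S=\smat0{-1}10$, $U=\smat1201$ and $V=\smat1{-1}11$. The classical identities that we need are
\begin{equation}\label{eq:classical}
\ff\circ S=\ff,\qquad \ff\circ U=\zeta_{24}^{-1}\ff,\qquad \ff\circ V=\sqrt2/\ff,\qquad j=(\ff^{24}-16)^3/\ff^{24}.
\end{equation}
The function $w$ has level $2s$. It identifies the quotient of the upper half-plane by its stabilizer $\Gamma\subset\SL_2(\Z)$ with $\C^\times$.

We use the right action of $\GL_2(\mathbb A_f)$ on modular functions \cite[Ch.~6, 7]{La}. Elements of $\GL_2^+(\Q)$ act by composition, $\GL_2(\hat\Z)$ acts on roots of unity through the determinant, and $\diag(1,n)$ with $n\in\hat\Z^\times$ acts on Fourier coefficients. Since $\ff$ is fixed by $S$ and by these $\diag(1,n)$, it is fixed by all diagonal matrices in $\GL_2(\hat\Z)$.

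Let $R_3=M_2(\Z_3)$, and let $R_2\subset M_2(\Z_2)$ be the Eichler order of matrices whose entries have even sum. The group $R_2^\times\times R_3^\times$ is topologically generated by $S$, $U$ and the diagonal matrices, so it multiplies $\ff$ by $24$th roots of unity. Put $w_\ell=\ff^{24/s_\ell}$. Then $R_3^\times$ fixes $w_2$, whose level divides $16$, and the pro-$2$ group $R_2^\times$ fixes $w_3$. Define
\[
\chi:R_\ell^\times\to\Z/s_\ell,\qquad w_\ell^{\,g}=\zeta_{s_\ell}^{\chi(g)}w_\ell,\qquad H_\ell=\chi^{-1}(0).
\]
The cosets of $H_\ell$ in $R_\ell^\times$ correspond to the functions $\zeta_{s_\ell}^kw_\ell$, and $g$ permutes these by
\begin{equation}\label{eq:affine}
k\longmapsto\det(g)\,k+\chi(g).
\end{equation}
Formulas of the next kind also appear in \cite{Gee,LYY}.

\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item If $g=\smat\alpha\beta{\beta'}{\alpha'}\in R_2^\times$ with $\beta,\beta'$ even, then
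\[
\chi(g)=\chi(Sg)=(\beta'\det g-\beta)/(2\alpha).
\]
\item If $s_2=8$ and $g\in R_2^\times$, then $\chi(VgV^{-1})$ equals $-\chi(g)$ for $\det g\equiv\pm1\bmod8$, and $4-\chi(g)$ otherwise.
\item If $s_3=3$ and $g\in R_3^\times$ has $\det g\equiv1\bmod3$, then $\chi(g)=0$ if and only if $g\bmod3$ is scalar or has trace zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi(gh)=\det(h)\chi(g)+\chi(h)$, $\chi(U)=-1$ and $\chi(SU^{-1}S^{-1})=1$. Part (1) follows from the factorization
\[
g=\smat10{\beta'/\alpha}1\diag(\alpha,\alpha^{-1}\det g)\smat1{\beta/\alpha}01.
\]
The matrix $V$ normalizes $R_2$. Part (2) follows from $\ff^3\circ V=2\sqrt2/\ff^3$, since $g$ multiplies $\sqrt2$ by $(\frac2{\det g})$. In (3), $\chi$ is a non-trivial homomorphism $\SL_2(\F_3)\to\Z/3$, so its kernel is the quaternion subgroup.
\end{proof}

\subsection{Weber structures}
Let $E$ be an elliptic curve over a $\Z[\frac12]$-scheme, with a subgroup $C$ of order $2$. The pair $(E,C)$ is \'etale locally isomorphic to
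\[
E_u:\ \mathsf y^2=\mathsf x(\mathsf x^2+u\mathsf x+1),\qquad C_u=\langle(0,0)\rangle.
\]
The choices of $u$ together with an isomorphism form a $\mu_4$-torsor. In particular, this family is \'etale over the moduli stack of elliptic curves. Put $t(E,C)=64-16u^2$. Then $j=(t-16)^3/t$. For $E=\C/(\Z\tau+\Z)$ and $C=\langle\frac{\tau+1}2\rangle$ we get $t=\ff(\tau)^{24}$, since this is the only root of the cubic that is invariant under $S$ and $U$.

In characteristic prime to $2s$, a \emph{Weber structure} of level $s$ on $E$ is a pair $(C,x)$ with $x^s=t(E,C)$. The stabilizer of $w$ is $H_2\times H_3$. So a Weber structure is the same as a basis of the Tate module $T_\ell E$ modulo $H_\ell$ for each $\ell\mid2s$, with the basis $(\tau,1)$ giving $x=w(\tau)$. This is an isomorphism of finite \'etale covers of the moduli stack over $\Q$, and hence over $\Z[\frac1{2s}]$.

Consequently, isogenies of degree prime to $2s$ transport Weber structures, and multiplication by an integer prime to $2s$ fixes them. The matrices in \eqref{eq:Phi} are diagonal modulo $2s$. Therefore, in characteristic $0$,
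\begin{equation}\label{eq:Hecke}
\Phi_N(x,Y)=\prod_{G\subset E,\ |G|=N}(Y-x_G),
\end{equation}
where $(C_G,x_G)$ is the image of $(C,x)$ on $E/G$.

\subsection{The results of Gross and Keating}\label{sec:GK}
For an integral non-degenerate ternary form $T$ over $\Z_\ell$, we set $\gamma_\ell(T)=\alpha_\ell(T)$ if $T$ is anisotropic and $\gamma_\ell(T)=\beta_\ell(T)$ otherwise. For odd $\ell$, write $T\simeq\diag(u_1\ell^{a_1},u_2\ell^{a_2},u_3\ell^{a_3})$ with units $u_i$ and $a_1\le a_2\le a_3$, and put $h=(a_1+a_2)/2$. Then
\begin{align*}
\alpha_\ell(T)={}&\sum_{0\le i<a_1}(i+1)(a_1+a_2+a_3-3i)\ell^i+\sum_{a_1\le i<h}(a_1+1)(2a_1+a_2+a_3-4i)\ell^i\\
&+\tfrac12(a_1+1)(a_3-a_2+1)\ell^h,\\
\beta_\ell(T)={}&2\sum_{0\le i<h}(\min(i,a_1)+1)\ell^i+(a_1+1)\lambda\ell^h.
\end{align*}
The terms with $\ell^h$ are omitted if $h\notin\Z$. We have $\lambda=a_3-a_2+1$ if $-u_1u_2$ is a square, and $\lambda=1$ otherwise. For $\ell=2$, the exponents and the square condition are replaced by the invariants of \cite[\S4]{GK}.

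Let $W$ be the Witt ring of $\bar\F_p$. The following facts are proved in \cite{GK}; see also \cite[Ch.~4, 5]{AR}. Gram matrices refer to the quadratic form $\deg$.

\begin{itemize}
\item[(G1)] Let $E,E'$ be elliptic curves over $\bar\F_p$. In the universal deformation space of $(E,E')$ over $W$, the locus to which an isogeny $\varphi:E\to E'$ lifts is given by one equation $h_\varphi$. If $\varphi_0,\varphi_1,\varphi_2$ have non-singular Gram matrix $T$, then $T$ is anisotropic at $p$ and at no other finite prime, and the three equations define a scheme of length $\alpha_p(T)$.
\item[(G2)] Let $T$ be a positive definite integral form with this anisotropy property. The tuples $\xi=(E,E',\varphi_0,\varphi_1,\varphi_2)$ over $\bar\F_p$ with Gram matrix $T$ satisfy
\[
\sum_\xi|\Aut\xi|^{-1}=\prod_{\ell\ne p}\beta_\ell(T).
\]
\end{itemize}

Here $\beta_\ell(T)$ is the density of representations of $T$ by $(M_2(\Z_\ell),\det)$, divided by $(1-\ell^{-2})^2$. The special orthogonal group of $M_2(\Q_\ell)$ acts simply transitively on the triples with Gram matrix $T$. By the usual unfolding, $\beta_\ell(T)$ is therefore the number of translates of $M_2(\Z_\ell)$ that contain a fixed triple. When $\det\varphi_0$ is a unit, this says:

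\begin{itemize}
\item[(G3)] $\beta_\ell(T)$ is the number of vertices of the Bruhat--Tits tree whose lattices are stable under $\varphi_0^{-1}\varphi_1$ and $\varphi_0^{-1}\varphi_2$. These vertices form a subtree.
\end{itemize}

\section{Fixed Weber structures}\label{sec:fix}

Let $\ell\mid2s$ and put $\WW_\ell=\GL_2(\Q_\ell)/\Q_\ell^\times H_\ell$. This set maps onto the vertices of the tree for $\ell=3$, and onto the oriented edges for $\ell=2$. Each fibre has $s_\ell$ points, and has an associated order $R$ conjugate to $R_\ell$. The matrix $V$ reverses the edge belonging to $R_2$.

\subsection{One endomorphism}

\begin{lemma}\label{lem:one}
Let $g\in M_2(\Q_\ell)$ have trace $2b$ and determinant $n$, where $b,n\in\Z$ and $\ell\nmid n$. The number of fixed points of $g$ in a fibre with order $R$ is
\[
\fix_R(g)=\sum_{r:\ g\in\Z_\ell+rR}\omega(r),
\]
where $\omega$ is given by \eqref{eq:table}.
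\end{lemma}

\begin{proof}
We may take $R=R_\ell$, and both sides vanish unless $g\in R$. By \eqref{eq:affine}, there are $e$ fixed points if $\chi(g)\equiv0\bmod e$, and none otherwise. The case $e=1$ is row (a), so let $e>1$.

\emph{The case $\ell=3$.} Apply Lemma \ref{lem:chi}(3). If $3\mid b$, then $\chi(g)=0$, which is row (e). Otherwise $\chi(g)=0$ means $g\in\Z_3+3R$. This forces $9\mid\delta$, and is row (a).

\emph{The case $\ell=2$.} Write
\begin{equation}\label{eq:coord}
g=b+\smat{v_1}{v_2+v_3}{v_2-v_3}{-v_1},\qquad \delta=Q(v):=v_1^2+v_2^2-v_3^2.
\end{equation}
The order $R_2$ consists of the matrices whose four coordinates $b,v_1,v_2,v_3$ all lie in $\Z_2$ or all lie in $\frac12+\Z_2$. So $v\in\Z_2^3$. If $r^2\mid\delta$, then $g\in\Z_2+rR$ means $v\in r\Z_2^3$. If moreover $\delta/r^2\equiv1\bmod4$, then $g\in\Z_2+2rR$ means $v/r\equiv(1,1,1)\bmod2$.

By Lemma \ref{lem:chi}(1), $\chi(g)\equiv0\bmod e$ if and only if
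\begin{equation}\label{eq:cond}
\bigl(v_2\equiv v_3\bmod2\text{ and }e\mid v_3\bigr)\quad\text{or}\quad\bigl(v_2\not\equiv v_3\bmod2\text{ and }e\mid b\bigr).
\end{equation}
The value of $Q$ modulo $4$ on the classes modulo $2$ is as follows:
\[
0:\ 000,\ 101,\ 011;\qquad 1:\ 100,\ 010,\ 111;\qquad 2:\ 110;\qquad 3:\ 001.
\]

Suppose that $b$ is even. If $\delta\equiv3\bmod4$, then $v\equiv(0,0,1)$, and \eqref{eq:cond} is row (e). If $\delta\equiv1\bmod4$, then $e=2$, and \eqref{eq:cond} holds unless $v\equiv(1,1,1)$. This is row (b).

Suppose that $b$ is odd. Then $\delta$ is even, and \eqref{eq:cond} says that $v\in2\Z_2^3$ and $e\mid v_3$. For $e=2$ this is row (a). For $e\ge4$ it can hold in two ways.

The first is that $v'=2v/e$ is integral and $v_3'$ is even. If $Q(v')\equiv0\bmod4$, this means $v'\in2\Z_2^3$. If $Q(v')\equiv1$, it means that $v'$ is integral and not congruent to $(1,1,1)$. If $Q(v')\equiv2$, it means only that $v'$ is integral. If $Q(v')\equiv3$, it is impossible. This gives rows (a), (b) and (c).

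The second is that $e=8$ and $v/2$ is primitive, with third coordinate divisible by $4$. Here $8\mid\delta$, so this is equivalent to $v/2\in\Z_2^3$ and $Q(v/2)\equiv2\bmod8$. This is row (d).
\end{proof}

\subsection{Two endomorphisms}
Let $\varphi_0,\varphi_1,\varphi_2\in M_2(\Q_\ell)$ have Gram matrix $T\in\TT$, and put $g_{ij}=N_i\varphi_i^{-1}\varphi_j$. This element has trace $2T_{ij}$ and determinant $N_iN_j$. For any ordering of the indices, $g_{ij}$ and $g_{ik}$ generate the same group modulo scalars. If $T$ is definite, it determines the pair $(g_{01},g_{02})$ up to conjugacy, by the Skolem--Noether theorem.

\begin{proposition}\label{prop:two}
Order the indices as in \eqref{eq:nu}.
\begin{enumerate}
\item For $\ell=3$, the number of common fixed points of $g_{ij}$ and $g_{ik}$ over a vertex is $\fix_R(g_{ij})\fix_R(g_{ik})/s_3$. For $\ell=2$, the number over both orientations of an edge is $2\fix_R(g_{ij})\fix_R(g_{ik})/s_2$.
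\item If $T$ is definite, the number of common fixed points in $\WW_\ell$ is $\nu_\ell(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $N_i\equiv N_j\bmod s_\ell$, then $g_{ij}$ fixes either all points of a fibre or none, and the claim follows.

Otherwise $s_\ell=8$ and the three degrees are distinct modulo $8$. Then $\det g_{ij}\equiv5\bmod8$ and $\det g_{ik}\equiv3\bmod4$. We may assume that both elements have fixed points in the fibre belonging to $R_2$. By \eqref{eq:affine}, the four fixed points of $g_{ij}$ are the residues of the same parity as $\chi(g_{ij})/4$. The two fixed points of $g_{ik}$ have the parity of $\chi(g_{ik})/2$. By Lemma \ref{lem:chi}(2), reversing the edge changes the first parity and preserves the second. So one orientation carries two common fixed points and the other carries none. The total is $2=2\cdot4\cdot2/8$.

(2) Insert Lemma \ref{lem:one} into (1). The condition $g_{ij}\in\Z_\ell+rR$ says that $R$ contains the unique order containing $\Z_\ell[g_{ij}]$ with index $r$. By (G3), the vertices stable under the two orders belonging to $(r,r')$ form a subtree with $\gamma_\ell(T[r,r'])$ vertices. For $\ell=2$ this subtree has $\gamma_2^*(T[r,r'])$ oriented edges.
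\end{proof}

\section{CM divisors on a Weber correspondence}\label{sec:CM}

\subsection{Definitions}
Fix $N_0$ prime to $2s$. Let $\XX$ be the $\Z[\frac12]$-scheme of tuples $(u,x,u',\varphi)$, where $x$ is a unit with $x^s=64-16u^2$, and $\varphi:E_u\to E_{u'}$ is an isogeny of degree $N_0$ taking $C_u$ to $C_{u'}$. The subgroup schemes of order $N_0$ of an elliptic curve are parametrized by a finite flat scheme of degree $\sigma_1(N_0)$ \cite[\S6.8]{KM}. Hence $\XX$ is finite flat of degree $8\sigma_1(N_0)$ over $\Z[\frac12][x^{\pm1}]$, and in particular it is Cohen--Macaulay.

If $3\mid s$, then above $3$ the scheme $\XX$ is \'etale over the hypersurface $x^s=64-16u^2$. Its only singularities there are the points with $u=0$ in characteristic $3$, which are the supersingular points. So $\XX$ is normal there.

Let $(C_{u'},y)$ be the image of $(C_u,x)$ under $\varphi$. Since $y^s=64-16u'^2$, the function $y$ extends to a unit on $\XX$. By \eqref{eq:Hecke}, $(x,y)$ maps $\XX$ onto $\Phi_{N_0}=0$, and multiplies the fundamental cycle by $8$.

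A \emph{CM datum} $D=(M,b,\Omega)$ consists of an integer $M$ prime to $2s$, an integer $b$ with $b^2<N_0M$, and a union $\Omega$ of conjugacy classes in $H_2$ with trace $2b$ and determinant $N_0M$. At a geometric point of $\XX$ of characteristic prime to $2s$, an isogeny $\psi:E_u\to E_{u'}$ is \emph{of type $D$} if
\begin{itemize}
\item $\psi$ has degree $M$, and $g=\hat\varphi\psi$ has trace $2b$;
\item $g$ fixes $(C_u,x)$, and its matrix in a corresponding basis of $T_2E_u$ lies in $\Omega$.
\end{itemize}
The \emph{CM divisor} $Z(D)$ is the closure of the divisor on the smooth curve $\XX_\Q$ whose multiplicity at each point is the number of isogenies of type $D$. We write $Z(M,b)$ when $\Omega$ is as large as possible.

Intersection numbers are sums of local multiplicities times the logarithms of the orders of the residue fields. We shall see that $Z(D)$ is Cartier, except possibly at the normal singular points just described. At those points we use Mumford's pairing \cite[Example 7.1.16]{Fu}, which extends the usual one.

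\begin{lemma}\label{lem:div}
Let $M$ be prime to $2s$, with $N_0M$ not a square. Then the divisor of $\Phi_M(x,y)$ on $\XX$ is horizontal, and equals $\frac12\sum_{b^2<N_0M}Z(M,b)$.
\end{lemma}

\begin{proof}
At a generic point of a fibre of $\XX$, the curve $E_u$ has transcendental $j$-invariant. So $\Hom(E_u,E_{u'})$ has rank one and contains no isogeny of degree $M$. Lifting the point to characteristic $0$ and reducing \eqref{eq:Hecke}, we see that $\Phi_M(x,y)$ does not vanish there.

It remains to compare the divisors over $\C$, where $\tau$ is a local coordinate. Locally $\Phi_M(x,y)=\prod_\mu(w(\mu_0\tau)-w(\mu\tau))$, where $\mu_0$ represents $\varphi$ and $\mu$ runs over the matrices of determinant $M$ in \eqref{eq:Phi}. The function $w(\tau')-w(\tau'')$ vanishes simply along the graphs of the elements $\rho\in\Gamma/\pm1$, and nowhere else. So the zeros come from the equations $\mu_0\tau=\rho\mu\tau$. Each solution is the fixed point of an elliptic transformation, and is therefore simple. At a given point, the pairs $(\mu,\rho)$ that occur correspond to the isogenies $\pm\psi$ of degree $M$ taking $(C_u,x)$ to $(C_{u'},y)$. For these, $\hat\varphi\psi$ has matrix in $H_2$, so its trace is even.
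\end{proof}

\subsection{The intersection formula}
Let $D_j=(N_j,b_j,\Omega_j)$, $j=1,2$, be CM data. For definite $T\in\TT$ that is isotropic at $2$, let
\[
\nu_2'(T)=\#\{h\in\WW_2:\ h^{-1}g_{0j}h\in\Omega_j\text{ for }j=1,2\}.
\]
If both $\Omega_j$ are as large as possible, then $\nu_2'=\nu_2$ by Proposition \ref{prop:two}. We put $\nu_3'(T)=\nu_3(T)$, except when $3\mid s$ and $T$ is anisotropic at $3$. In that case we put
\[
\nu_3'(T)=\begin{cases}
\alpha_3(T)-\frac12,&N_1\equiv N_2\not\equiv N_0\bmod3,\\
\nu_3(T)\text{ formed with }i=0,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:CM}
If $Z(D_1)$ and $Z(D_2)$ have no common component, then
\begin{equation}\label{eq:CM}
Z(D_1)\cdot Z(D_2)=16\sum_{p>2}\log p\sum_T\nu_2'(T)\,\nu_3'(T)\prod_{\ell>3}\gamma_\ell(T).
\end{equation}
The inner sum is over the definite $T\in\TT$ with $T_{01}=b_1$ and $T_{02}=b_2$ that are anisotropic at $p$ and at no other finite prime.
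\end{theorem}

\begin{proof}
Fix an odd prime $p$, and let $s'$ be the prime-to-$p$ part of $s$. Let $\pi:\XX\to\XX'$ be the map to the scheme of level $s'$. Fix $z\in\XX'(\bar\F_p)$, with isogeny $\varphi:E\to E'$. Weber structures of level $s'$ are \'etale at $p$. So the completion of $\XX'_W$ at $z$ is the divisor $h_\varphi=0$ in the deformation space of $(E,E')$.

For $\psi\in\Hom(E,E')$ not proportional to $\varphi$, let $Z(\psi)$ be the divisor of $h_\psi$ on this completion. The two arguments in the proof of Lemma \ref{lem:div} show that it is horizontal, with reduced generic fibre. If $(\varphi,\psi_1,\psi_2)$ has singular Gram matrix, then it spans a lattice of rank two, whose deformation locus is cut out by two equations. In that case $Z(\psi_1)$ and $Z(\psi_2)$ have a common component.

\emph{The case $p\nmid s$.} Here $\XX=\XX'$, and the type of an isogeny is constant under deformation. Thus $Z(D_j)$ is locally the sum of the $Z(\psi_j)$, for $\psi_j$ of type $D_j$ at $z$. By hypothesis, each triple $(\varphi,\psi_1,\psi_2)$ has non-singular Gram matrix $T$. By (G1), it contributes $\alpha_p(T)$.

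\emph{The case $p=3$, $3\mid s$.} Now $\varphi$ is \'etale, so the completion of $\XX'_W$ is the deformation space of $E$. The map $\pi$ adjoins a cube root $x$ of the coordinate $x'$. Locally $Z(D_j)=\sum\tilde Z(\psi_j)$, where $\psi_j$ runs over the isogenies of type $D_j$ at $z$ for the level $s'$. Here $\tilde Z(\psi_j)$ is the closure of those points of characteristic $0$ above $Z(\psi_j)$ at which $g_j=\hat\varphi\psi_j$ also fixes the $3$-part of the Weber structure.

If $\omega_3^{0j}(r)\ne0$, then $(g_j-b_j)/r$ is an endomorphism of $E$, because $\End(E)\otimes\Z_3$ is a maximal order. Put $\psi_j[r]=\varphi\circ(g_j-b_j)/r$. This lifts to a point of $Z(\psi_j)$ of characteristic $0$ exactly when $g_j$ is scalar modulo $r$ on the $3$-adic Tate module there. So Lemma \ref{lem:one} gives
\begin{equation}\label{eq:push}
\pi_*\tilde Z(\psi_j)=\sum_r\omega_3^{0j}(r)\,Z(\psi_j[r]).
\end{equation}
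The coefficients are non-negative.

Suppose first that $N_0$ is congruent modulo $3$ to one of the other degrees, say to $N_1$. Then $g_1$ fixes all three cube roots or none, so $\tilde Z(\psi_1)=\frac13\pi^*\pi_*\tilde Z(\psi_1)$. In particular the two push-forwards have no common component. Hence a triple with singular Gram matrix makes one of them zero. For non-singular $T$, the projection formula, \eqref{eq:push} and (G1) give
\[
\tilde Z(\psi_1)\cdot\tilde Z(\psi_2)=\frac13\sum_{r,r'}\omega_3^{01}(r)\,\omega_3^{02}(r')\,\alpha_3(T[r,r'])=\nu_3'(T).
\]

Suppose next that $N_1\equiv N_2\not\equiv N_0\bmod3$. Then each $g_j$ fixes exactly one cube root. If $T$ were singular, $g_1$ and $g_2$ would commute. They would then fix the same root over a common component of the $Z(\psi_j)$, contrary to the hypothesis. So $T$ is non-singular, $E$ is supersingular, and $u$ is a coordinate at $z$.

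Since $b_j^2-N_0N_j\equiv b_j^2+1\not\equiv0\bmod3$, the order $\Z_3[g_j]$ is maximal and unramified. Hence $Z(\psi_j)$ is the canonical lift \cite{Gr}, a section $u=u_j\in3W$. By (G1), $\ord_3(u_1-u_2)=\alpha_3(T)$. The fixed cube root is unique, so it is rational over $W$, and $\tilde Z(\psi_j)$ is also a section.

Write $x'=x_0^3(1+cu^2+\cdots)$, where $x_0,c\in W^\times$ and $x_0^{s'}=4$. With $v=x-x_0$, the equation of $\XX$ is
\[
3x_0^2v+3x_0v^2+v^3=x_0^3(cu^2+\cdots).
\]
Its tangent cone, in the parameters $3,v,u$, is a smooth conic. One blow-up therefore resolves the singularity, and the exceptional curve has self-intersection $-2$. The chart with coordinates $u/3,v/3$ is smooth over $W$, with parameter $u/3$. The strict transforms of the two sections meet the exceptional curve transversally, and meet each other with multiplicity $\alpha_3(T)-1$. Mumford's pairing adds $\frac12$. So the contribution is again $\nu_3'(T)$.

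\emph{Counting.} It remains to count the $(z,\psi_1,\psi_2)$ with a given non-singular Gram matrix $T$. For $\xi$ as in (G2), let $F(\xi)$ be the number of Weber structures of level $s'$ on $E$ for which $\varphi_1,\varphi_2$ have types $D_1,D_2$ relative to $\varphi=\varphi_0$. Units of $R_2$ have even trace, so $F=0$ unless $T\in\TT$. A pair $(E,C)$ has four isomorphisms onto pairs $(E_u,C_u)$. The required number is therefore $16\sum_\xi F(\xi)/|\Aut\xi|$.

Consider the pairs $(\xi,G)$, where $G\subset E$ is cyclic of order dividing a power of $2s'$, and all three isogenies descend to maps $E/G\to E'/\varphi_0G$. Call the resulting tuple $\xi/G$. For fixed $\xi$, the choice of $G$ is the choice of a vertex in the subtree (G3) for each $\ell\mid2s'$. Passing to the dual isogeny is an involution on these pairs, and it interchanges $\xi$ and $\xi/G$. Sum $F(\xi)$ and $F(\xi/G)$ over all pairs, weighted by automorphisms. With Proposition \ref{prop:two}, this gives
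\[
\prod_{\ell\mid2s'}\beta_\ell(T)\cdot\sum_\xi\frac{F(\xi)}{|\Aut\xi|}
=\prod_{\ell\mid2s'}\nu_\ell'(T)\cdot\sum_\xi\frac1{|\Aut\xi|}.
\]
By (G2), the number of $(z,\psi_1,\psi_2)$ is $16\prod_{\ell\mid2s'}\nu'_\ell(T)\prod_{\ell\nmid2s'p}\beta_\ell(T)$. Multiplying by the local contribution, and noting that $\nu_3=\gamma_3$ when $3\nmid s$, we obtain \eqref{eq:CM}.
\end{proof}

\section{Canonical lifts and the proof of the main theorem}\label{sec:proof}

\subsection{Characteristic $2$}
Call an elliptic curve $E$ of characteristic $0$ \emph{split} if $\End(E)\otimes\Z_2\simeq\Z_2\times\Z_2$. Then $T_2E$ is a sum of two lines. Call a Weber structure on $E$ \emph{canonical} if its $2$-part is given by generators of these lines. This determines the $2$-part, because $H_2$ contains $S$ and the diagonal matrices. Let $\mathcal S\subset\bar\Q_2$ be the set of values $x$ of canonical structures.

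\begin{lemma}\label{lem:lift}
The set $\mathcal S$ consists of units, and reduction maps it bijectively onto $\bar\F_2^\times$. For $x\in\mathcal S$ and $N$ prime to $2s$, all roots of $\Phi_N(x,Y)$ lie in $\mathcal S$.
\end{lemma}

\begin{proof}
Isogenies of odd degree preserve split curves and their two lines. So the last assertion follows from \eqref{eq:Hecke}.

By Deuring's theory \cite[Ch.~13]{La}, reduction is a bijection from the split curves over $\bar\Q_2$ to the ordinary curves over $\bar\F_2$, which are those with $j\ne0$. Take a Weierstrass model of a split curve $E$ with good reduction, and let $\mathsf x_0,\mathsf x_1,\mathsf x_2$ be the abscissas of its points of order $2$. They are the roots of $4\mathsf x^3+b_2\mathsf x^2+2b_4\mathsf x+b_6$, where $b_2$ is a unit. One root, say $\mathsf x_0$, has valuation $-2$ and belongs to the kernel of reduction. The other two are integral. The discriminant $16\prod_{i<j}(\mathsf x_i-\mathsf x_j)^2$ is a unit, so $\mathsf x_1-\mathsf x_2$ has valuation $2$.

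The kernel of reduction is one of the two lines, while the subgroup $C$ of a canonical structure is neither. So we may assume that $C$ belongs to $\mathsf x_1$. Then
\[
t(E,C)=-\frac{16(\mathsf x_0-\mathsf x_2)^2}{(\mathsf x_1-\mathsf x_0)(\mathsf x_1-\mathsf x_2)}
\]
is a unit, and $j(E)$ and $t(E,C)^2$ have the same reduction.

Given $\bar x\in\bar\F_2^\times$, there is exactly one split curve whose $j$-invariant reduces to $\bar x^{2s}$. Its $s_3$ canonical values differ by cube roots of unity. They therefore reduce to the $s_3$ distinct solutions of $z^s=\bar x^s$, and exactly one of them reduces to $\bar x$.
\end{proof}

\subsection{Complex points}

\begin{lemma}\label{lem:complex}
The ring $A$ has a complex point if and only if $\TT$ contains an admissible singular matrix. It has one whenever $N_iN_j$ is a square for some $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that $N_0N_1$ is a square, and let $n$ be the square-free part of $N_0$. Then $\Phi_n$ divides $\Phi_{N_0}$ and $\Phi_{N_1}$. For $\tau=\sqrt{-1/(nN_2)}$ we have $w(N_2\tau)=w(-1/(n\tau))=w(n\tau)$. So $(w(\tau),w(n\tau))$ is a point of $A$. This proves the last assertion.

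By \eqref{eq:Hecke}, a complex point of $A$ gives three isogenies $E\to E'$ that take one Weber structure to the same image. Their Gram matrix is singular, since $\Hom(E,E')$ has rank at most two. It lies in $\TT$ because units of $R_2$ have even trace, and it is admissible by Lemma \ref{lem:one}.

Conversely, let $T$ be admissible and singular. We may assume that no $N_iN_j$ is a square. Then $T$ is the Gram matrix of elements $1,\lambda_1,\lambda_2$ of an imaginary quadratic field $K$, for the form $N_0\Nm$. They generate a fractional ideal $\af$ with $N_0\Nm(\af)\in\Z$. Choose a lattice $L\supset\af$ of index $N_0\Nm(\af)$. The three elements define isogenies $\C/\OO_K\to\C/L$ with Gram matrix $T$.

For $\ell\mid2s$, let $\theta$ generate the module of elements of trace zero in $\OO_K\otimes\Z_\ell$. Then $\ord_\ell(\theta^2)\le1$. Consider the vertex $\Z_\ell[\theta]$ and, for $\ell=2$, the edge joining it to its maximal ideal. The associated order $R$ meets $K\otimes\Q_\ell$ in $\Z_\ell[\theta]$. Hence $g_{ij}\in\Z_\ell+rR$ if and only if $r^2\mid\delta$, where $\delta=T_{ij}^2-N_iN_j$. In each row of \eqref{eq:table} we have $\sum_{r^2\mid\delta}\omega(r)=e$. Thus $\fix_R(g_{ij})>0$ for all $i\ne j$, and Proposition \ref{prop:two}(1) gives a common fixed point in $\WW_\ell$. Passing to the corresponding isogenous curves gives a complex point of $A$.
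\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite ring has no complex point, so Lemma \ref{lem:complex} gives one direction of (1). Assume now that no singular matrix is admissible. Then $A\otimes\Q=0$, and no $N_iN_j$ with $i\ne j$ is a square.

Let $(\bar x,\bar y)$ be a point of $A$ over $\bar\F_2$, and let $x,y\in\mathcal S$ be its lifts. Each $\Phi_{N_j}(x,Y)$ has a root reducing to $\bar y$. By Lemma \ref{lem:lift} that root is $y$. This contradicts $A\otimes\Q=0$. Hence $2$ is invertible in $A$. By Lemma \ref{lem:div}, $A/pA$ is zero or has dimension zero for each odd $p$. Since $A$ is finitely generated and is killed by a non-zero integer, it is finite, and its order is odd.

Relabel the degrees so that the ordering chosen at $3$ is $(0,1,2)$. The rings $\OO(\XX)$ and $\Z[\frac12][X^{\pm1},Y^{\pm1}]/(\Phi_{N_0})$ are Cohen--Macaulay, so their lengths modulo a system of parameters are multiplicities. The first ring has rank $8$ over the second at each generic point. With Lemma \ref{lem:div}, this gives
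\[
8\log|A|=\log\bigl|\OO(\XX)/(\Phi_{N_1}(x,y),\Phi_{N_2}(x,y))\bigr|=\frac14\sum_{b_1,b_2}Z(N_1,b_1)\cdot Z(N_2,b_2).
\]
The two divisors in each term have no common component, because $A\otimes\Q=0$. Part (2) now follows from Theorem \ref{thm:CM}. Finally, an odd prime at which $T$ is anisotropic divides $\det T$, and $\det T\le N_0N_1N_2$.
\end{proof}

\section{The diagonal and the formula of Yui and Zagier}\label{sec:YZ}

We finish the proof of Theorem \ref{thm:fine} by specializing \eqref{eq:CM} to Theorem \ref{thm:LY}.

\begin{lemma}\label{lem:classinv}
Let $d$ be a fundamental discriminant satisfying \eqref{eq:d}. A complex elliptic curve with endomorphism ring $\OO_d$ has exactly one canonical Weber structure whose $3$-part is fixed by $(\OO_d\otimes\Z_3)^\times$. As the curve varies, the values of these structures are the numbers $f(\af)^{24/s}$.
\end{lemma}

\begin{proof}
We may take $s=24$. The group $(\OO_d\otimes\Z_3)^\times$ is abelian and has elements of norm $2\bmod3$. Each of these has a unique fixed point, by \eqref{eq:affine}. This proves the first claim.

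The structure is Galois equivariant. So it suffices to find its value $x$ for $\C/2\OO_d$, and this value is real. The basis $(\sqrt d-1,\sqrt d+1)$ has the value $\ff(V\sqrt d)=\sqrt2/\ff(\sqrt d)$. In this basis, $\sqrt d$ has the coordinates $v=(-\frac{d+1}2,0,\pm\frac{d-1}2)$ of \eqref{eq:coord}. Choose $\lambda\in\Z_2$ with $\lambda^2=d$ and $\lambda\equiv v_1\bmod4$. An eigenbasis is given by $h=\smat1\eta\eta1$, where $\eta=-v_3/(v_1+\lambda)$ has valuation $\ord_2(d-1)-2\ge1$.

Since $h\in R_2^\times$, we get $x=\pm\sqrt2/\ff(\sqrt d)$. The sign is positive exactly when $h\in H_2$. By Lemma \ref{lem:chi}(1), this means $16\mid\eta^3$, that is, $d\equiv1\bmod16$. Hence $x=f(\OO_d)$.
\end{proof}

Let $d_1,d_2$ be as in Theorem \ref{thm:LY}, and take $N_0=1$. Choose even integers $b_j$ with $N_j:=b_j^2-d_j\equiv2\bmod3$. Let $\Omega_j$ be the conjugacy class of $\diag(b_j+\sqrt{d_j},b_j-\sqrt{d_j})$ in $H_2$. The condition $\Omega_j$ forces $\End(E)=\OO_{d_j}$, and says that the Weber structure is canonical. By Lemma \ref{lem:classinv}, $Z(D_j)$ is twice the divisor of $\prod_{\af}(x-f(\af)^{24/s})$; the factor $2$ counts the two endomorphisms $b_j\pm\sqrt{d_j}$.

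The scheme $\XX$ has degree $8$ over the $x$-line, and $f_s(d_1,d_2)$ is odd by Lemma \ref{lem:lift}. So the left side of \eqref{eq:CM} is $32\log f_s(d_1,d_2)$.

Write $g_{0j}=b_j+\theta_j$. The matrices $T$ are indexed by the integer $a=\frac12\operatorname{tr}(\theta_1\theta_2)$, and
\[
\det T=d_1d_2-a^2=:16m_0.
\]
We interpret $\gamma_\ell(m)$ as $0$ when $m\notin\Z_\ell$. For odd $\ell$, choose $j$ with $\ell\nmid d_j$. Then $T\simeq\diag(1,-d_j,-d_jm_0)$ over $\Z_\ell$, so $\gamma_\ell(T)=\gamma_\ell(m_0)$.

\begin{lemma}\label{lem:YZlocal}
In this situation,
\[
\nu_2'(T)=\sum_{\substack{r\mid s_2\\ m_0/r^2\equiv3\bmod s_2/r}}\gamma_2(m_0/r^2),\qquad
\nu_3'(T)=\kappa\sum_{\substack{r\mid s_3\\ m_0/r^2\equiv d_1+d_2-1\bmod s_3/r}}\gamma_3(m_0/r^2).
\]
\end{lemma}

\begin{proof}
\emph{The case $\ell=2$.} Take $\theta_1$ diagonal, and let $h=\smat\alpha\beta{\beta'}{\alpha'}$ diagonalize $\theta_2$. Then
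\[
\pm a/\sqrt{d_1d_2}=(\alpha\alpha'+\beta\beta')/\det h.
\]
The number $\nu_2'(T)$ counts the pairs $(k,k')\in\Z^2$ with $\diag(2^k,1)\,h\,\diag(2^{k'},1)\in\Q_2^\times H_2$. If there is such a pair, we can take $h\in H_2$, and then $m_0\in\Z_2$.

Conversely, if $m_0\in\Z_2$, we can take $h=\smat12{2c}1$ with $c\in\Z_2$. Then $m_0=-d_1d_2c/\Delta^2$, where $\Delta=1-4c$. The translates of $h$ in $\Q_2^\times R_2^\times$ are the matrices $\smat1{2r}{2c/r}1$, where $r$ is a power of $2$ dividing $c$. By Lemma \ref{lem:chi}(1), such a matrix lies in $H_2$ exactly when $r\equiv\Delta c/r\bmod s_2$.

The number of solutions with $r\ge s_2$ is $\gamma_2(m_0/s_2^2)$. For $r<s_2$, the condition is $m_0/r^2\equiv-\Delta\bmod s_2/r$, which makes $m_0/r^2$ odd. If $r=1$, then $c$ is odd and $\Delta\equiv5\bmod8$. If $r>1$, then $s_2/r$ divides $4$. In both cases $-\Delta\equiv3\bmod s_2/r$, as required.

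\emph{The case $\ell=3$.} We may assume $3\mid s$. If $T$ is anisotropic at $3$, then $\kappa=\frac12$ and $\ord_3(m_0)$ is odd, and both sides equal $\gamma_3(m_0)-\frac12$.

Otherwise, consider a vertex stable under $\theta_1$ and $\theta_2$. The three points above it correspond to the Sylow $2$-subgroups of $\operatorname{PGL}_2(\F_3)\simeq S_4$. If $d_j\equiv1\bmod3$, then $\theta_j$ reduces to a transposition, and $g_{0j}$ fixes the Sylow subgroup containing it. If $d_j\equiv2\bmod3$, then $\theta_j$ reduces to a double transposition, and $g_{0j}$ fixes its centralizer. So the two fixed points agree in exactly two situations.

The first is $\theta_1\equiv\pm\theta_2\bmod3$. This means that $(\theta_2-a\theta_1/d_1)/3$ preserves the lattice, which happens at $\gamma_3(m_0/9)$ vertices by (G3). The second is that the reductions anticommute, that is $3\mid a$, and that $\kappa=1$. There is then only one stable vertex. For $\kappa=1$, the condition $3\mid a$ is equivalent to $m_0\equiv d_1+d_2-1\bmod3$, and the formula follows. For $\kappa=\frac12$, the valuation $\ord_3(m_0)$ is even, and both sides are $1$ if it is positive and $0$ otherwise.
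\end{proof}

These factors are the same for $a$ and $-a$, and $a=0$ does not contribute. Moreover, $19(d_1+d_2-1)$ is congruent to $3$ modulo $8$ and to $d_1+d_2-1$ modulo $3$. Inserting Lemma \ref{lem:YZlocal} into \eqref{eq:CM} therefore gives Theorem \ref{thm:LY}.

\section*{Appendix}

The following example is not used in the proofs. Take $s=24$ and $(N_0,N_1,N_2)=(5,7,13)$. Admissibility means
\[
|T_{01}|\in\{0,2,4\},\qquad|T_{02}|\in\{0,1,3,8\},\qquad|T_{12}|\in\{0,6,8\},
\]
and no such matrix is singular. The table lists the matrices that contribute, up to sign changes of the basis vectors, with the number of matrices in each class. All of them have $\nu_2=4$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(T_{01},T_{02},T_{12})$&$\det T$&number&$\nu_3\prod_{\ell>3}\gamma_\ell$&factor of $|A|$\\ \hline
$(0,0,0)$&$455$&1&4&$7^8$\\
$(0,0,6)$&$275$&2&4&$5^{16}$\\
$(0,0,8)$&$135$&2&2&$5^8$\\
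$(2,0,0)$&$403$&2&2&$13^8$\\
$(4,0,0)$&$247$&2&2&$13^8$\\
$(2,0,6)$&$223$&4&1&$223^8$\\
$(4,0,6)$&$67$&4&1&$67^8$\\
$(0,1,0)$&$448$&2&1&$7^4$\\
$(2,1,-6)$&$192$&4&1&$3^8$\\
$(0,3,6)$&$212$&4&1&$53^8$\\
$(2,3,0)$&$340$&4&2&$17^{16}$\\
$(4,3,6)$&$148$&4&1&$37^8$\\
$(0,8,0)$&$7$&2&1&$7^4$\\
$(4,8,6)$&$3$&4&1&$3^8$\\ \hline
\end{tabular}
\end{center}

The product of the last column is \eqref{eq:example}. It can be checked by elimination. With $P=XY$ and $R=X/Y+Y/X$, the three modular equations are
\begin{gather*}
R^3-3R=P^2-4P^{-2},\qquad R^4-4R^2+9=P^3+8P^{-3},\\
R^7+6R^5+R^3-20R=P^6-64P^{-6}.
\end{gather*}
The first and third give $R(R^4-3R^2+4)(R^4-7R^2-4)=0$. There is no solution in characteristic $2$. Over the three factors, the norms of the second equation have odd parts
\[
3^4\cdot7^2,\qquad(17^2\cdot37\cdot53)^2,\qquad(5^3\cdot7\cdot13^2\cdot67\cdot223)^2.
\]
Since $\Z[X^{\pm1},Y^{\pm1}]$ is free of rank $4$ over $\Z[P^{\pm1},R]$, the order of $A$ is the fourth power of their product. This agrees with \eqref{eq:example}.

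\end{document}
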